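\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand\R{\mathbb{R}}
\newcommand\CP{\mathbb{CP}}
\newcommand\F{\mathcal{F}}
\newcommand\LL{\mathcal{L}}
\newcommand\MM{\mathcal{M}}
\newcommand{\pa}{\partial}
\newcommand{\opa}{\overline\pa}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title[Smooth transversely affine Levi flat hypersurfaces]{On smooth Levi flat hypersurfaces with transversely affine foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Levi foliation of a smooth closed oriented Levi flat hypersurface in a compact K\"ahler surface, or in a projective manifold of any dimension, is transversely affine if and only if it is defined by a closed 1-form. We assume neither real analyticity nor convexity of the complement.
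\end{abstract}

\maketitle

A foliation of real codimension one is \emph{transversely affine} when it has an atlas whose transverse coordinates differ by maps $t\mapsto at+b$. Continuing one of these coordinates along paths gives a representation of the fundamental group in the affine group of the line. Its image is the \emph{holonomy group} of the structure. A foliation defined by a closed 1-form is of this kind, with a group of translations as holonomy group. Richer examples, such as the model foliations of hyperbolic torus bundles \cite{GS}, have non-abelian holonomy group.

We ask which of these foliations occur on \emph{Levi flat} hypersurfaces, that is, real hypersurfaces of a complex manifold that are foliated by complex hypersurfaces. This foliation is the \emph{Levi foliation}. Throughout, smooth means $C^\infty$, and closed manifolds are compact without boundary.

The known answers concern real analytic hypersurfaces. Canales \cite[Theorem 6.8]{Canales} showed that in an algebraic surface a transversely affine Levi foliation has a transverse invariant measure. By a theorem of Ghys \cite{Ghys}, it is then defined by a closed form or has a compact leaf. Adachi and Biard \cite{AB} showed that in a compact K\"ahler surface it cannot exist if the complement is \emph{1-convex}, meaning that it has a plurisubharmonic exhaustion which is strictly plurisubharmonic off a compact set. Adachi, Biard and Brinkschulte \cite{ABB} later simplified the proof. These arguments all start by extending the Levi foliation to a holomorphic foliation, which is where analyticity is needed. In low regularity, Deroin and Dupont \cite{DD} excluded Anosov Levi foliations from surfaces of general type by another method.

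\medskip
Our main result drops both real analyticity and 1-convexity, and eliminates the alternative of a compact leaf.

\begin{Theorem}\label{thm:main}
Let $X$ be a compact K\"ahler surface or a projective manifold of dimension $\geq 2$, and let $M\subset X$ be a smooth closed connected oriented Levi flat hypersurface. Then every transversely affine structure of the Levi foliation has abelian holonomy group, and the Levi foliation is transversely affine if and only if it is defined by a smooth closed 1-form.
\end{Theorem}

In particular, no leaf has holonomy, and the leaves are either all compact or all dense. Orientability can always be achieved on a double cover of $X$.

We use the theorem of Adachi and Biard in the proof. The new point is that a non-abelian holonomy group forces both of its hypotheses, in any ambient surface.

\begin{Theorem}\label{thm:regularity}
Let $M$ be a smooth closed connected oriented Levi flat hypersurface in a complex surface $X$. Assume that the Levi foliation has a transversely affine structure with non-abelian holonomy group. Then:
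\begin{enumerate}
\item For some neighborhood $W$ of $M$, there is a smooth strictly plurisubharmonic function on $W\setminus M$ that tends to $+\infty$ at $M$. In particular, $X\setminus M$ is 1-convex if $X$ is compact.
\item The hypersurface $M$ and its affine transverse coordinates are real analytic.
\end{enumerate}
\end{Theorem}

When there is no compact leaf, (1) follows the route of Canales \cite{Canales}, which combines results of Deroin and Kleptsyn \cite{DK} and of Brunella \cite{Brunella}. Along a compact leaf the normal bundle has degree zero, and we add a correction whose Levi form decays only logarithmically. For (2), we extend the transverse coordinate holomorphically by solving a $\opa$-equation. Adachi \cite{Adachi} extended CR sections of line bundles defined on all of $X$ in this way. Our bundle exists only near $M$, so we have to solve the equation on a collar with a concave end.

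Theorem \ref{thm:main} gives a non-existence result in the smooth category. Here $\kappa$ is a K\"ahler form and $\delta$ is the distance to $M$.

\begin{Corollary}\label{cor}
Let $M$ be a smooth closed Levi flat hypersurface in a compact K\"ahler surface $X$. Suppose that, near $M$, there is a smooth function $\varphi$ on $X\setminus M$ with $|\varphi|\le\delta^{-N}$ and $i\pa\opa\varphi\geq\delta^{N}\kappa$ for some $N>0$. Then the Levi foliation is not transversely affine. In particular, $\CP^2$ contains no smooth closed Levi flat hypersurface with transversely affine Levi foliation.
\end{Corollary}

Two questions remain unanswered here. We do not prove Theorem \ref{thm:main} for non-projective K\"ahler manifolds of dimension $\geq3$. Nor do we decide whether the bounds in Corollary \ref{cor} can be replaced by 1-convexity alone. Theorem \ref{thm:main} reduces the latter question to smooth foliations defined by closed forms.

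\medskip
The preliminaries occupy \S\ref{sect:collar}, on the $\opa$-equation, and \S\ref{sect:affine}, on foliations. We prove Theorem \ref{thm:regularity} in \S\ref{sect:regularity}, and Theorem \ref{thm:main} and Corollary \ref{cor} in \S\ref{sect:proof}. Examples are given in \S\ref{sect:examples}.

\section{The $\opa$-equation on a collar}\label{sect:collar}

The following statement is of Hartogs type, but it does not require the manifold or the bundle to extend across the concave end $\{\psi\to0\}$. The proof combines the Carleman estimates of Andreotti and Vesentini \cite{AV} with a localization in the manner of Agmon \cite{Agmon}.

\begin{Proposition}\label{prop:collar}
Let $Y$ be a complex surface and $\psi\colon Y\to(0,\infty)$ a smooth proper strictly plurisubharmonic function. Endow $Y$ with the K\"ahler metric $g=i\pa\opa\psi$. Let $E$ be a hermitian holomorphic line bundle over $Y$, and assume that
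\[
|\pa\psi|_g\le C(1+\psi),\qquad i\Theta_E\le Cg
\]
for some $C>0$. Let $f$ be a smooth $\opa$-closed $E$-valued $(0,1)$-form such that $\int_Y|f|^2e^{A\psi}dV<\infty$ for all $A>0$. Then there is a smooth section $v$ of $E$ over $Y'=\{\psi>41\}$ such that $\opa v=f$ and $\int_{Y'}|v|^2e^{A\psi}dV<\infty$ for all $A>0$.
\end{Proposition}

\begin{proof}
Put $A_0=C+10C^2$. We consider weights $\Psi=h(\psi)$, where $h$ is smooth and convex, and $h'$ is bounded with $h'\geq A_0$. Write $\|\cdot\|_\Psi^2=\int_Y|\cdot|^2e^{\Psi}dV$. The metric $|\cdot|^2e^\Psi$ has curvature at most $-10C^2g$. Since $\dim Y=2$, the Bochner--Kodaira--Nakano inequality \cite[Chapter VII]{Demailly} gives
\begin{equation}\label{eq:BKN}
10C^2\|\alpha\|_\Psi^2\le\|\opa\alpha\|_\Psi^2+\|\opa^*_\Psi\alpha\|_\Psi^2
\end{equation}
for compactly supported $E$-valued forms $\alpha$ of type $(0,0)$ or $(0,1)$.

Let $\alpha_\Psi$ be the element of least norm in the $\|\cdot\|_\Psi$-closure of $f+\opa C_c^\infty(Y,E)$. It satisfies $\opa\alpha_\Psi=0$ and $\opa_\Psi^*\alpha_\Psi=0$ in the sense of distributions, so it is smooth.

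First, we show that $\alpha_\Psi$ is concentrated near the concave end, uniformly in $\Psi$:
\begin{equation}\label{eq:agmon}
\|(1+\psi)\alpha_\Psi\|^2_\Psi\le10\,\|\alpha_\Psi\|^2_\Psi .
\end{equation}
Let $\mu$ be the image of the measure $|\alpha_\Psi|^2e^\Psi dV$ under $\psi$, and let $m<\infty$ be its mass. If $\theta$ is smooth with compact support in $(0,\infty)$, then \eqref{eq:BKN} applied to $\theta(\psi)\alpha_\Psi$ yields
\[
10\int\theta^2d\mu\le\int\theta'(x)^2(1+x)^2d\mu(x).
\]
We use this for smooth approximations of $\theta(x)=\min\{(x-1)_+,R\}$, cut off linearly on $[k,2k]$. The cut-off contributes $O(R^2\mu([k,2k]))$, which tends to $0$ as $k\to\infty$. On $[1,R+1]$ we have $(1+x)^2\le8+2\theta^2$. Hence $10\int\theta^2d\mu\le 8m+2\int\theta^2d\mu$, that is, $\int\theta^2d\mu\le m$. Letting $R\to\infty$ gives $\int(x-1)_+^2d\mu\le m$, and \eqref{eq:agmon} follows.

Next, we deform the weight. Fix an integer $B\geq0$, let $\rho(x)=\log(1+e^x)$, and put
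\[
\Psi_\tau=A_0\psi+B\rho(\psi-\tau),\qquad m(\tau)=\|\alpha_{\Psi_\tau}\|^2_{\Psi_\tau}\qquad(\tau\geq0).
\]
These weights differ by bounded functions, so all the minimizations take place in the same affine space. We have $0\le\rho'(x)\le\min\{1,e^x\}$. Treating $x\geq\tau/2$ and $x<\tau/2$ separately, we get
\[
\rho'(x-\tau)\le4(1+x)^2(1+\tau)^{-2}\qquad(x>0).
\]
For $s>0$, convexity gives $0\le\Psi_\tau-\Psi_{\tau+s}\le Bs\,\rho'(\psi-\tau)$, so that
\[
e^{\Psi_\tau-\Psi_{\tau+s}}\le1+4Bse^{Bs}(1+\psi)^2(1+\tau)^{-2}.
\]
Take $\alpha_{\Psi_{\tau+s}}$ as a competitor for $m(\tau)$. By \eqref{eq:agmon},
\[
m(\tau)\le m(\tau+s)\bigl(1+40Bse^{Bs}(1+\tau)^{-2}\bigr).
\]
Multiplying along a subdivision of $[0,T]$ and letting $s\to0$, we obtain $m(0)\le e^{40B}m(T)$. Moreover $m(T)\le\|f\|_{\Psi_T}^2$, which tends to $\|f\|^2_{A_0\psi}$ as $T\to\infty$ by dominated convergence. Since $\Psi_0\geq(A_0+B)\psi$, there is $v_B\in C_c^\infty(Y,E)$ with
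\begin{equation}\label{eq:approx}
\|f-\opa v_B\|^2_{(A_0+B)\psi}\le Ke^{40B},\qquad K:=\|f\|^2_{A_0\psi}+1.
\end{equation}

Finally, we let $B\to\infty$. By \eqref{eq:BKN} and \eqref{eq:approx}, $\|v_{B+1}-v_B\|^2_{(A_0+B)\psi}\le K'e^{40B}$ with $K'$ independent of $B$. For $B\geq A$ this gives
\[
\int_{Y'}|v_{B+1}-v_B|^2e^{A\psi}dV\le e^{-41(B-A)}K'e^{40B}=K'e^{41A}e^{-B}.
\]
Thus $v_B$ converges to a section $v$ in $L^2(Y',e^{A\psi}dV)$ for every $A$. In the same way \eqref{eq:approx} shows that $\opa v_B\to f$ on $Y'$. Hence $\opa v=f$, and $v$ is smooth.
\end{proof}

\section{Transversely affine foliations}\label{sect:affine}

Let $M$ be a smooth closed connected oriented Levi flat hypersurface in a complex manifold $X$. Its Levi foliation $\F$ is transversely oriented. A transversely affine structure of $\F$ is given by a \emph{developing map}. This is a submersion $t\colon\wt M\to\R$ on the universal cover, constant along the leaves, such that
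\[
t\circ\gamma=a(\gamma)t+b(\gamma),\qquad a(\gamma)>0,\quad b(\gamma)\in\R\qquad(\gamma\in\pi_1(M)).
\]
We denote the holonomy group by $\Gamma$.

\begin{Lemma}\label{lem:abelian}
If $X$ is K\"ahler and $\Gamma$ is abelian, then $\F$ is defined by a closed 1-form.
\end{Lemma}

\begin{proof}
If $a\equiv1$, take $dt$. Otherwise $\Gamma$ contains a non-trivial homothety, whose center is fixed by all of $\Gamma$. We may assume that the center is $0$, so that $b\equiv0$. Then $\{t\geq0\}$ descends to a compact domain in $M$. Its boundary $\{t=0\}$ is a union of compact leaves, and on each of them the boundary orientation is opposite to the complex one. Stokes' formula for $\kappa^{n-1}$, where $\kappa$ is a K\"ahler form and $n=\dim X$, shows that this boundary is empty. Hence $dt/t$ descends to $M$ and defines $\F$.
\end{proof}

We recall some classical facts on smooth transversely oriented codimension one foliations of closed manifolds (see \cite{CC}). A minimal set is a compact leaf, the whole manifold, or exceptional. The union of the compact leaves is closed (Haefliger). A compact leaf without holonomy has a neighborhood filled with such leaves (Reeb). By Sacksteder \cite{Sacksteder}, an exceptional minimal set contains a leaf with non-trivial holonomy, and a foliation without holonomy is topologically conjugate to one defined by a closed form. The next lemma is close to \cite[Th\'eor\`eme 2.8]{Ghys}.

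\begin{Lemma}\label{lem:dynamics}
Assume that $\Gamma$ is non-abelian. Then $\F$ has finitely many compact leaves, possibly none, and $a$ is non-trivial on the fundamental group of each. No other minimal set supports a transverse invariant measure.
\end{Lemma}

\begin{proof}
In an affine coordinate centered on a leaf, the holonomy of that leaf consists of homotheties. If it is non-trivial, it therefore contains a linear contraction.

Some leaf has non-trivial holonomy. Otherwise, by Sacksteder's theorem, $\pi_1(M)$ would act by translations on the leaf space of $\wt M$, which would be a line. Commutators would preserve each leaf of $\wt M$, hence $t$, and $\Gamma$ would be abelian.

A compact leaf with non-trivial holonomy is isolated among compact leaves, because nearby leaves accumulate on it. By the theorems of Haefliger and Reeb, the union of the compact leaves without holonomy is then open and closed, so it is empty. The compact leaves thus form a compact set in which each is isolated, and the first assertion follows.

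Any other minimal set $\MM$ is exceptional or equal to $M$. In both cases there is a holonomy contraction $h$ of a small transversal $I$ that fixes a point $p\in\MM$. An invariant measure on $\MM$ gives the same mass to all the sets $h^k(I)\setminus\{p\}$, so this mass is zero. This is impossible, since the measure has support $\MM$ and $p$ is not isolated in $\MM\cap I$.
\end{proof}

From now on in this section $X$ is a surface with a hermitian metric $\kappa$. A \emph{weight} is a smooth function $\phi$ on $\wt M$ with $\phi\circ\gamma=\phi-\log a(\gamma)$. Equivalently, $e^\phi|dt|$ is a metric on the normal bundle of $\F$. Let $\xi$ be a local unit $(1,0)$-vector field tangent to $\F$, and put $\LL F=\pa\opa F(\xi,\overline\xi)$. Up to a positive constant, $\LL$ is the leafwise Laplacian. For a weight $\phi$, the functions $\LL\phi$ and $|\xi\phi|^2$ descend to $M$.

A probability measure $\mu$ on $M$ is \emph{harmonic} if $\int\LL F\,d\mu=0$ for all $F\in C^\infty(M)$. By approximation, this identity extends to leafwise smooth functions that are continuous together with their leafwise derivatives. The support of $\mu$ is a union of leaves \cite{Garnett}. The number $\lambda(\mu)=\int\LL\phi\,d\mu$ does not depend on the weight. Up to a positive constant, it is the Lyapunov exponent of $\mu$ (see \cite{Candel} and \cite[\S3]{Canales}).

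\begin{Theorem}[{Deroin and Kleptsyn \cite[Theorem B]{DK}}]\label{thm:DK}
A minimal set of $\F$ without transverse invariant measure supports a unique harmonic measure $\mu$, and $\lambda(\mu)<0$.
\end{Theorem}

The following lemma localizes \cite[Theorem 3.4]{Canales}, and uses the same duality argument.

\begin{Lemma}\label{lem:weight}
Assume that $\Gamma$ is non-abelian, and let $K\subset M$ be a compact set disjoint from the compact leaves. Then there is a weight $\phi$ with $\LL\phi<0$ on $K$.
\end{Lemma}

\begin{proof}
The functions $\LL\phi|_K$ form an affine subspace of $C^0(K)$. If it misses the open cone of negative functions, the Hahn--Banach theorem gives a harmonic measure $\mu$ supported in $K$ with $\lambda(\mu)\geq0$. So it suffices to show that $\lambda(\mu)<0$ for every harmonic $\mu$ supported in $K$.

Let $\MM\subset\supp\mu$ be a minimal set. We claim that $\MM$ is open in $\supp\mu$, and we may assume $\MM\neq M$. By Lemma \ref{lem:dynamics}, Theorem \ref{thm:DK} and the argument just given, there is a weight $\phi$ with $\LL\phi<0$ near $\MM$. In a foliated chart, $\MM$ corresponds to a closed set $Z$ of values of $t$. Since the changes of $t$ are affine, $d=e^\phi\dist(t,Z)$ is a well-defined continuous function near $\MM$. For small $\varepsilon>0$,
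\[
\LL(d^\varepsilon)=\varepsilon d^\varepsilon\bigl(\LL\phi+\varepsilon|\xi\phi|^2\bigr)<0
\]
near $\MM$ wherever $d>0$. Let $\theta$ be smooth, concave and non-decreasing, with $\theta(x)=x$ near $0$ and $\theta$ constant beyond a small value of $x$. Extend $F=\theta(d^\varepsilon)$ to $M$ by that constant. Then $\LL F\le0$ on $M$, and $\LL F<0$ on $V\setminus\MM$ for some neighborhood $V$ of $\MM$. Since $\int\LL F\,d\mu=0$, we get $\mu(V\setminus\MM)=0$, which proves the claim.

Removing all minimal sets from $\supp\mu$ now leaves a compact union of leaves that contains no minimal set, hence is empty. So $\supp\mu$ is a finite union of minimal sets, and $\mu$ is a convex combination of harmonic measures on them. Theorem \ref{thm:DK} gives $\lambda(\mu)<0$.
\end{proof}

\section{Proof of Theorem \ref{thm:regularity}}\label{sect:regularity}

\begin{proof}[Proof of Theorem \ref{thm:regularity}]
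Fix a hermitian metric $\kappa$ on $X$ and a tubular neighborhood $W$ of $M$, which we shrink when needed. Weights extend to the universal cover $\wt W$. Estimates on equivariant functions refer to fixed branches on finitely many charts. The letters $c,C$ denote positive constants.

\smallskip
\emph{Step 1. An almost holomorphic transverse coordinate.}
The function $t$ is CR. Locally it has a smooth extension whose $\opa$ vanishes to infinite order on $M$, and two such extensions agree to infinite order on $M$ (see \cite[Chapter 9]{Boggess}). Convex combinations commute with affine maps. A partition of unity on $W$ therefore gives a smooth function $w$ on $\wt W$ with
\[
w|_{\wt M}=t,\qquad w\circ\gamma=a(\gamma)w+b(\gamma),
\]
such that $\opa w$ vanishes to infinite order on $\wt M$. Put $u=\operatorname{Im}w$. Along $\wt M$, $dw$ is a non-zero $(1,0)$-form, so $du\neq0$. Thus, for a fixed weight $\phi_0$, the function $r=e^{\phi_0}u$ descends to a defining function of $M$. We write $O(r^\infty)$ for terms that are $O(|r|^k)$ for every $k$.

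Extend $\xi$ as a local unit $(1,0)$-vector field in $\ker\pa w$, and extend $\LL$ to $W$ by the same formula. On $W\setminus M$, let $\nu$ be the $(1,0)$-vector field orthogonal to $\xi$ with $\pa w(\nu)=u$. Its length is comparable to $|r|$. Let $g_0$ be the metric on $W\setminus M$ for which $(\xi,\nu)$ is orthonormal, so that $c\kappa\le g_0\le Cr^{-2}\kappa$. Denote by $H(F)$ the matrix of $\pa\opa F$ in this frame. If $F$ is a function or weight that is smooth across $M$, then locally
\begin{equation}\label{eq:smooth}
H(F)=\begin{pmatrix}\LL F&O(r)\\O(r)&O(r^2)\end{pmatrix}.
\end{equation}
Since $\pa\opa u=O(r^\infty)$ and $\pa u=\pa w/2i+O(r^\infty)$, we also have
\begin{equation}\label{eq:logu}
H(-\log|u|)=\diag(0,\tfrac14)+O(r^\infty),\qquad|\pa\log|u||_{g_0}\le C.
\end{equation}

\smallskip
\emph{Step 2. A barrier near a compact leaf.}
Let $L$ be a compact leaf and $U\subset W$ a tubular neighborhood of $L$ in $X$. We work on one component of the preimage of $U$ in $\wt W$, and subtract a constant from $w$ so that $w=0$ over $L$. The deck transformations of this component then act by $w\mapsto a(\gamma)w$.

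By Hodge theory on $L$, there is a weight $\phi_L$ over $U$ with $\LL\phi_L=0$ on $L$. By Lemma \ref{lem:dynamics}, $\phi_L$ is not constant along $L$, so the mean value $c_L$ of $|\xi\phi_L|^2$ on $L$ is positive. Solving a Poisson equation on $L$, we find $\beta\in C^\infty(U)$ with
\[
\LL\beta+|\xi\phi_L|^2=c_L\quad\text{on }L.
\]
After shrinking $U$, the functions
\[
\sigma=-\log|w|-\phi_L,\qquad S=\sigma-\log\sigma+\beta\sigma^{-2}
\]
are well defined on $U\setminus L$, with $\sigma\geq1$ and $e^{-\sigma}$ comparable to the distance to $L$. In particular $|r|\le Ce^{-\sigma}$.

Since $|w|\geq|u|$, we have $\xi\log|w|=O(r^\infty)$, $\nu\log|w|=O(1)$ and $\pa\opa\log|w|=O(r^\infty)$. With \eqref{eq:smooth} this gives
\[
\xi\sigma=-\xi\phi_L+O(r^\infty),\qquad\nu\sigma=O(1),\qquad H(\phi_L),\,H(\sigma)=O(e^{-\sigma}).
\]
Hence, measured in $g_0$,
\[
\pa\opa S=\sigma^{-2}(\pa\sigma\wedge\opa\sigma+\pa\opa\beta)+O(\sigma^{-3}).
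\]
We conclude that
\begin{equation}\label{eq:S}
\LL S=c_L\sigma^{-2}+O(\sigma^{-3}),\qquad H(S)=O(\sigma^{-2}),\qquad|\pa S|_{g_0}\le C.
\end{equation}
Shrinking $U$ again, we may assume that $\LL S\geq c\sigma^{-2}$ on $U\setminus L$.

\smallskip
\emph{Step 3. The plurisubharmonic function.}
We perform Step 2 in disjoint neighborhoods of the finitely many compact leaves. From now on $L$ denotes the union of these leaves and $U$ the union of the neighborhoods. If there is no compact leaf, both are empty and the terms involving $S$ are omitted.

Choose $R$ such that $\{S\geq R\}\cup L$ is compact in $U$, and let
\[
K=M\setminus(\{S>R+1\}\cup L).
\]
Lemma \ref{lem:weight} gives a weight $\phi$ with $\LL\phi<0$ on $K$. We extend it over $W$ and modify it away from $K$ so that $\phi=\phi_L$ near $L$. Let $\chi$ be a smooth convex function with $\chi=0$ on $(-\infty,R]$ and $\chi'=1$ on $[R+1,\infty)$, and extend $\chi(S)$ by zero outside $U$. For $\Lambda>0$, put
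\[
F=-\phi+\Lambda\chi(S),\qquad\psi=-\log|u|+F.
\]
Then $\psi$ descends to $W\setminus M$. On $K$ we have $\LL F\geq-\LL\phi>0$. On $M\cap\{S\geq R+1\}$ we have $\LL F\geq(\Lambda c-C)\sigma^{-2}$, because $\LL\phi=O(e^{-\sigma})$ there. We fix $\Lambda$ so large that $\LL F>0$ on all of $M\setminus L$.

Since $\sigma\le-\log|r|+C$, near $M$ we have $\sigma\le C\psi$ and
\begin{equation}\label{eq:growth}
-c\log|r|\le\psi\le-C\log|r|.
\end{equation}
We claim that, near $M$,
\begin{equation}\label{eq:hessian}
c\psi^{-2}g_0\le i\pa\opa\psi\le Cg_0,\qquad|\pa\psi|_{g_0}\le C.
\end{equation}
The upper bounds follow from \eqref{eq:smooth}, \eqref{eq:logu} and \eqref{eq:S}. For the lower bound, we have near $L$
\[
H(\psi)=\begin{pmatrix}\Lambda c_L\sigma^{-2}+O(\sigma^{-3})&O(\sigma^{-2})\\O(\sigma^{-2})&\frac14+O(\sigma^{-2})\end{pmatrix}.
\]
For $\sigma\geq\sigma_0$ large, this matrix has positive bounded trace and determinant at least $c\sigma^{-2}$. So its eigenvalues are at least $c\sigma^{-2}\geq c\psi^{-2}$, with a smaller $c$. Outside $\{\sigma>\sigma_0\}\cup L$, the function $F$ is smooth across $M$, and $\LL F\geq c$ on the corresponding compact part of $M$. There \eqref{eq:smooth} and \eqref{eq:logu} give $i\pa\opa\psi\geq cg_0$ for small $|r|$. This proves \eqref{eq:hessian}.

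Assertion (1) follows. If $X$ is compact, we obtain the required exhaustion by composing $\psi$ with a convex increasing function that vanishes up to a large value, and extending by zero.

\smallskip
\emph{Step 4. Analyticity.}
For large $c_1$, the set $Y=\{\psi>c_1\}$ is a punctured neighborhood of $M$ on which \eqref{eq:growth} and \eqref{eq:hessian} hold, and $\psi-c_1\colon Y\to(0,\infty)$ is proper. Put $g=i\pa\opa\psi$. By \eqref{eq:hessian}, $|\pa\psi|_g\le C\psi$.

Let $E$ be the flat line bundle whose sections are the functions $v$ on $\wt W$ with $v\circ\gamma=a(\gamma)v$. Over $Y$ we give it the metric $|v|^2/u^2$. By \eqref{eq:logu} and \eqref{eq:hessian},
\[
i\Theta_E=2i\pa\opa\log|u|\le O(r^\infty)\,g_0\le Cg.
\]
The form $f=\opa w$ is $E$-valued, $\opa$-closed and $O(r^\infty)$. By \eqref{eq:growth} and \eqref{eq:hessian}, the metric $g$, the metric of $E$ and $e^{A\psi}$ are all bounded above and below by powers of $|r|$. Hence $\int_Y|f|^2e^{A\psi}dV<\infty$ for every $A$.

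Proposition \ref{prop:collar}, applied with $\psi-c_1$, gives a section $v$ of $E$ on a smaller punctured neighborhood of $M$ with $\opa v=\opa w$. By \eqref{eq:growth}, $v/r^k$ is square integrable for the volume of $\kappa$, for every $k$. The function $\hat w=w-v$ is holomorphic off $\wt M$. Apply the mean value property to $\hat w$ on a coordinate ball $B$ of radius $c|r(p)|$ centered at a point $p$ near $M$. This gives
\[
|v(p)|\le C|r(p)|+C|r(p)|^{-2}\|v\|_{L^2(B)}=O(r(p)).
\]
So $\hat w$ extends continuously across $\wt M$, with value $t$. A continuous function that is holomorphic off a smooth real hypersurface is holomorphic. Thus $\hat w$ is a holomorphic extension of $t$, and $d\hat w\neq0$ along $\wt M$. Locally $M=\{\operatorname{Im}\hat w=0\}$ and $t=\operatorname{Re}\hat w$, which proves (2).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

We rely on the following result, for which a second proof is given in \cite{ABB}.

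\begin{Theorem}[{Adachi and Biard \cite[Theorem 1]{AB}}]\label{thm:AB}
If a real analytic closed Levi flat hypersurface in a compact K\"ahler surface has 1-convex complement, then its Levi foliation admits no real analytic transversely affine structure.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A foliation defined by a closed 1-form is transversely affine. By Lemma \ref{lem:abelian}, it remains to show that $\Gamma$ is abelian for every transversely affine structure.

If $X$ is a compact K\"ahler surface and $\Gamma$ is non-abelian, Theorem \ref{thm:regularity} contradicts Theorem \ref{thm:AB}.

Now let $X\subset\CP^m$ be projective of dimension $n\geq3$. We argue by induction on $n$. A hyperplane through $p\in M$ fails to be transverse to the leaf at $p$ exactly when it contains the projective tangent space of that leaf. Such pairs of a point and a hyperplane form a manifold of real dimension $(2n-1)+2(m-n)<2m$. By the theorems of Sard and Bertini, there is a hyperplane $P=\{s=0\}$ transverse to $X$ and to all the leaves. Then $M'=M\cap P$ is a smooth closed oriented Levi flat hypersurface in $X\cap P$, and it inherits a transversely affine structure.

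We compare $M'$ with $M$ as in Bott's proof of the Lefschetz theorem \cite{Bott}. Let $|s|$ be the Fubini--Study norm of $s$. By transversality, for small $\varepsilon$ the set $M\cap\{|s|\le\varepsilon\}$ retracts by deformation onto $M'$, and $\varepsilon$ is a regular value of $|s|$ on $M$. On $M\cap\{|s|\geq\varepsilon\}$ the function $\log|s|$ is strictly plurisuperharmonic along the leaves. This persists under a $C^2$-small perturbation to a Morse function. At a critical point of the perturbed function, the Hessian along the leaf has negative trace on every complex line. Its index is therefore at least $n-1\geq2$. Hence $M$ is obtained from $M'$, up to homotopy, by attaching cells of dimension at least $2$.

It follows that $M'$ is non-empty and connected, and that $\pi_1(M')\to\pi_1(M)$ is surjective. So $M$ and $M'$ have the same holonomy group, which is abelian by the induction hypothesis.
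\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that the Levi foliation is transversely affine. Passing to a double cover of $X$ and to a component of $M$, we may assume that $M$ is connected and oriented. By Theorem \ref{thm:main}, the foliation is defined by a closed form, whose primitive we take as developing map. Then $a\equiv1$, and Step 1 of \S\ref{sect:regularity} gives a defining function $u$ of $M$ with $\pa\opa u=O(u^\infty)$.

Let $\theta\geq0$ be a non-zero smooth function supported in $(1,2)$, and put $T_\varepsilon=\theta(u/\varepsilon)\,i\pa u\wedge\opa u$. Each term of $\pa\opa T_\varepsilon$ contains a factor $\pa\opa u$. Hence, as $\varepsilon\to0$,
\[
c\,\varepsilon^{N+1}\le\int_X i\pa\opa\varphi\wedge T_\varepsilon=\int_X\varphi\,i\pa\opa T_\varepsilon=O(\varepsilon^\infty),
\]
a contradiction. In $\CP^2$, Takeuchi's theorem \cite{Takeuchi} gives $i\pa\opa(-\log\delta)\geq c\kappa$ near $M$ for the Fubini--Study metric. So $\varphi=-\log\delta$ satisfies the hypothesis.
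\end{proof}

\section{Examples}\label{sect:examples}

The first three examples show the role of the hypotheses. The last is an application.

\begin{Example}[Non-K\"ahler surfaces]
Hyperbolic Inoue surfaces contain Levi flat hyperbolic torus bundles whose Levi foliation is a model foliation \cite[\S4]{AB}. The holonomy group contains a non-trivial homothety and non-trivial translations. So Theorem \ref{thm:main} fails for non-K\"ahler surfaces, and Theorem \ref{thm:regularity} is not vacuous.
\end{Example}

\begin{Example}[Abelian holonomy]
Let $\Sigma$ be a compact Riemann surface and $J\subset\CP^1$ a smooth Jordan curve that is not real analytic. The Levi foliation of $\Sigma\times J\subset\Sigma\times\CP^1$ is defined by a closed form, and both conclusions of Theorem \ref{thm:regularity} fail. Identifying $J$ with $\R/\mathbb Z$ or with $\R_{>0}/2^{\mathbb Z}$ realizes the two cases of Lemma \ref{lem:abelian}.
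\end{Example}

\begin{Example}[Degeneration along a leaf]
Let $\Sigma$ have genus at least $2$, and let $\rho$ be a non-abelian representation of $\pi_1(\Sigma)$ by orientation preserving affine maps of $\R$. The ruled surface $\Sigma\times_\rho\CP^1$ contains the Levi flat hypersurface $\Sigma\times_\rho\mathbb{RP}^1$ (cf.\ \cite[\S4]{AB}). Its Levi foliation is transversely projective, and transversely affine off the leaf at infinity. That leaf has non-trivial holonomy, so the foliation is not defined by a closed form. In Theorem \ref{thm:main}, the affine structure must therefore be given on all of $M$.
\end{Example}

\begin{Example}[Hyperbolic torus bundles]
Consider a torus bundle over the circle whose monodromy lies in $SL(2,\mathbb Z)$ and has trace greater than $2$. By Ghys and Sergiescu \cite{GS}, every smooth transversely oriented codimension one foliation of it without compact leaves is smoothly conjugate to a model foliation. By Theorem \ref{thm:main}, a smooth Levi flat hypersurface of this diffeomorphism type in a compact K\"ahler surface thus contains a compact leaf. Canales \cite{Canales} proved this for real analytic hypersurfaces in algebraic surfaces.
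\end{Example}

\end{document}
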